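\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\va}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\introitem}[1]{\smallskip\noindent\textbf{#1.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
{\LARGE\bf Generalized free fields as conformal\\[2mm]
$d$-vertex algebras: a direct proof}
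\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
\textbf{\large Abstract}
\end{center}
Moriwaki proved that the generalized free scalar field in dimension $d\geq2$ defines a conformally covariant system of correlation functions, and hence a conformal $d$-vertex algebra, when its scaling dimension $\al>0$ is generic or equal to $\frac{d-2}{2}$. We give a short proof, valid for every $\al>0$. We take the span of the derivatives of $|x|^{-2\al}$ as the one-particle space and check the axioms one term of Wick's formula at a time. The only convergence result used is that of the binomial series.

\vspace{3mm}

\tableofcontents

\begin{center}
\textbf{\large Introduction}
\end{center}

A Euclidean conformal field theory, unitary or not, can be described by correlation functions whose operator product expansions converge. In dimension two this idea is made precise by the full field algebras of Huang and Kong \cite{HK}. Moriwaki \cite{M1} extended it to all $d\geq2$ under the name of \emph{$d$-CC systems}, and showed that each such system gives a \emph{conformal $d$-vertex algebra} \cite[Theorem 2.12]{M1}. His main construction \cite[Theorem 3.26]{M1} produces a $d$-CC system on the Fock space $H_{d,\al}$ of a generalized free scalar field. It applies when $\al>0$ and
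\[
\al\notin\Bigl\{\frac{d-4}{2},\frac{d-6}{2},\dots\Bigr\},
\]
with separate arguments for $\al=\frac{d-2}{2}$ and for the remaining, generic, values.

We give a simpler proof of this theorem. The proof in \cite{M1} analyzes parabolic Verma modules, builds field operators from a Heisenberg algebra, multiplies them in radial order, and continues the resulting identities analytically. We work with functions on configuration space from the start. There are three steps.

\introitem{One-particle space}
Let $L$ be the span of the derivatives of $\ph=|x|^{-2\al}$. The conformal algebra acts on $L$ by differential operators, with translations $P_\mu=-\pa_\mu$. A function killed by all special conformal generators is a multiple of $\ph$. Hence $L$ is irreducible for every $\al$, and we never need to know which relations the derivatives of $\ph$ satisfy. This replaces the determinant formula and the singular vectors of \cite[Appendix A]{M1}.

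\introitem{Contraction}
Since states are functions, one state can differentiate another. The contraction of $a=p(P)\ph$ with $b\in L$ is the function
\[
\kappa(a,b)=p(\pa)\,b .
\]
It is well defined because $\ph$ is even. Its conformal covariance for $a=\ph$ restates the action of the conformal algebra on $b$, and the general case follows by differentiation. This replaces the field operators and the computation of their commutator, which in \cite[Appendix B]{M1} requires the addition theorem for spherical harmonics and the comparison of two inner products.

\introitem{Cluster decomposition}
We define the correlation maps on $\Sym L$ by Wick's formula. Each of its finitely many terms is covariant by the Leibniz rule. When a cluster of points is expanded about a centre, each term becomes a product of ordinary Taylor series. This gives the convergence and the value of the expansion together, on the whole required domain, with no radial ordering and no analytic continuation.

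\smallskip
The argument has no case distinctions. It therefore also covers the values $\al=\frac d2-k>0$ with $k=2,3,\dots$, which are excluded in \cite{M1}. These are the dimensions of the free fields with equation of motion $\Box^k\phi=0$ studied in \cite{BH}.

Several ideas used here come from earlier work. That a free operator product expansion is Wick's theorem followed by Taylor's theorem is standard in physics; see \cite[Section 1.1]{Po}. The closest mathematical precedent is due to Borcherds, who constructs generalized free fields by twisting a symmetric algebra with the propagator \cite[Example 4.6]{B2} (see also \cite[Section 8]{B1}). Our formula \eqref{eq_wick} is such a twisting. His framework is algebraic, whereas a $d$-CC system must also satisfy a convergence axiom.\footnote{For $\al=\frac{d-2}{2}$, vertex operators built from spherical harmonics appear in \cite[Section 9]{Ho} and \cite[Section 3]{HO}. For the same value, Moriwaki \cite{M2} constructs a conformally flat disk algebra from Wick contractions and obtains a cluster property from Hilbert space norm estimates.}
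The map from the Verma module to the derivatives of $\ph$ is already in \cite[Section 3.1]{M1}. Our contribution is to make its image the definition of the state space, and to show that all the axioms can then be verified directly.

Section 1 fixes notation. Section 2 recalls the axioms and, to keep the paper self-contained, proves the passage from $d$-CC systems to vertex algebras; that short argument is essentially Moriwaki's. Section 3 contains the new proof. Appendix A checks that our maps coincide with those of \cite{M1}, and Appendix B recovers the unitarity range $\al\geq\frac{d-2}{2}$. No result of \cite{M1} is assumed. We do not reprove its determinant formula or its comparisons with chiral vertex algebras and with Minkowski space, which the theorem does not need.

\section{Preliminary}

This section collects the conventions of \cite{M1} that we use. We fix $d\geq2$, and the base field is $\R$ or $\C$. The coordinates of $x\in\R^d$ are written $x^\mu$, while lower Latin indices label points.

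\subsection{The conformal algebra}

The Lie algebra $\g=\so(d+1,1)$ is spanned by commuting elements $P_\mu$, commuting elements $K_\mu$, the generators $J_{\mu\nu}=-J_{\nu\mu}$ of $\so(d)$, and an element $D$ commuting with $\so(d)$. Here $1\leq\mu,\nu\leq d$, and
\begin{gather*}
[D,P_\mu]=P_\mu,\qquad [D,K_\mu]=-K_\mu,\qquad
[P_\mu,K_\nu]=-2(\delta_{\mu\nu}D+J_{\mu\nu}),\\
[J_{\mu\nu},P_\rho]=\delta_{\nu\rho}P_\mu-\delta_{\mu\rho}P_\nu,\qquad
[J_{\mu\nu},K_\rho]=\delta_{\nu\rho}K_\mu-\delta_{\mu\rho}K_\nu .
\end{gather*}
Put $E=\sum_\mu x^\mu\pa_\mu$. For each $\al\in\R$, the standard action of $\g$ on smooth functions on $\R^d\setminus\{0\}$ is
\begin{equation}\label{eq_action}
\begin{aligned}
P_\mu&=-\pa_\mu, &\qquad J_{\mu\nu}&=x^\mu\pa_\nu-x^\nu\pa_\mu,\\
D&=-(E+\al), & K_\mu&=|x|^2\pa_\mu-2x^\mu(E+\al).
\end{aligned}
\end{equation}

For $x\in\R^d$ and $X\in\g$, let $x\cdot P=\sum_\mu x^\mu P_\mu$ and $X(x)=\exp(-\operatorname{ad}x\cdot P)X\in\g$. The brackets give
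\begin{equation}\label{eq_shift}
\begin{gathered}
P_\mu(x)=P_\mu,\qquad D(x)=D+x\cdot P,\qquad
J_{\mu\nu}(x)=J_{\mu\nu}+x^\nu P_\mu-x^\mu P_\nu,\\
K_\mu(x)=K_\mu+2\sum_\rho x^\rho J_{\rho\mu}+2x^\mu(D+x\cdot P)-|x|^2P_\mu .
\end{gathered}
\end{equation}
Directly from the definition,
\begin{equation}\label{eq_rules}
\pa_\mu X(x)=-[P_\mu,X(x)],\qquad (X(y))(x)=X(x+y),\qquad
Xe^{x\cdot P}=e^{x\cdot P}X(x),
\end{equation}
where the last identity is one of formal power series in $x$.

\subsection{Compact modules and spherical Laurent series}

\begin{dfn}
A $\g$-module $H$ is \textbf{compact} if it is the direct sum of the eigenspaces $H_\Delta$, $\Delta\in\R$, of $D$, if $\bigoplus_{\Delta\leq M}H_\Delta$ is finite-dimensional for every $M$, and if the action of $\so(d)$ on each $H_\Delta$ integrates to $\mathrm{SO}(d)$.
\end{dfn}

A vector $v\in H_\Delta$ is called homogeneous of weight $\wt v=\Delta$. We put $H^\vee=\bigoplus_\Delta H_\Delta^*$ and $\Hb=\prod_\Delta H_\Delta$, with projections $\pr_\Delta:\Hb\to H_\Delta$. Both $\g$ and the operators $e^{x\cdot P}$ act on $\Hb$.

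Let $\cA_\lambda$ be the span of the functions $p(x)|x|^{\lambda-\deg p}$ on $\R^d\setminus\{0\}$, where $p$ runs over homogeneous polynomials.\footnote{In \cite{M1} these are formal expressions subject to $|x|^2=\sum_\mu(x^\mu)^2$. This makes no difference. The relation brings any such expression to the form $p|x|^{\lambda-N}+q|x|^{\lambda-N-1}$, with $p,q$ homogeneous of degrees $N,N+1$. If it vanishes as a function, comparing $x$ with $-x$ gives $p=q=0$.}
The space $H((x,|x|^\R))$ of \textbf{spherical Laurent series} consists of the formal sums $\sum_{\lambda\in\R}f_\lambda$, with $f_\lambda\in H\otimes\cA_\lambda$, that have finitely many non-zero terms below any given degree.

Set $\Omega=-\sum_{\mu<\nu}(x^\mu\pa_\nu-x^\nu\pa_\mu)^2$. We use two classical facts \cite[Chapters 1 and 2]{DX}, neither of which enters the construction of the $d$-CC systems. First, $-\Omega$ is the Laplacian of the sphere $S^{d-1}$, in the sense that
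\begin{equation}\label{eq_polar}
|x|^2\sum_\mu\pa_\mu^2=E(E+d-2)-\Omega .
\end{equation}
Second, every smooth eigenfunction of $\Omega$ on $S^{d-1}$ is the restriction of a homogeneous harmonic polynomial.

\begin{lem}\label{lem_sphere}
Let $W$ be a finite-dimensional space of smooth functions on $\R^d\setminus\{0\}$, homogeneous of degree $\lambda$, which is stable under all $x^\mu\pa_\nu-x^\nu\pa_\mu$. Then $\Omega$ is diagonalizable on $W$ with non-negative eigenvalues, and $W\subset\cA_\lambda$.
\end{lem}
\begin{proof}
Restriction embeds $W$ in $L^2(S^{d-1})$, where the rotation vector fields are skew-symmetric. So $\Omega$ is self-adjoint and non-negative on $W$. An eigenvector agrees on the sphere with a homogeneous polynomial $p$, and therefore equals $p(x)|x|^{\lambda-\deg p}$.
\end{proof}

\section{Systems of correlation functions and vertex operators}

Section \ref{sec_axioms} restates \cite[Definitions 2.1 and 2.11]{M1}. Section \ref{sec_from} derives the second structure from the first.

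\subsection{The axioms}\label{sec_axioms}

Let $\Conf_n(\R^d)$ be the set of $n$-tuples of distinct points of $\R^d$.

\begin{dfn}\label{def_cc}
A \textbf{$d$-CC system} consists of a compact $\g$-module $H$, a vector $\va\in H_0$ with $\g\va=0$, and linear maps
\[
\Y_{x_1,\dots,x_n}:H^{\otimes n}\to\Hb,\qquad n\geq1,\quad (x_1,\dots,x_n)\in\Conf_n(\R^d),
\]
with the following properties for all $a_i,b_j\in H$ and $u\in H^\vee$.
\begin{enumerate}
\item[(A1)] \emph{Analyticity.} The function $\langle u,\Y_{x_1,\dots,x_n}(a_1,\dots,a_n)\rangle$ is real analytic on $\Conf_n(\R^d)$.
\item[(A2)] \emph{Permutation invariance.} Permuting the pairs $(x_i,a_i)$ does not change $\Y_{x_1,\dots,x_n}(a_1,\dots,a_n)$.
\item[(A3)] \emph{Unit and vacuum.} $\Y_0=\mathrm{id}_H$, and
\[
\Y_{x_1,\dots,x_{n+1}}(a_1,\dots,a_n,\va)=\Y_{x_1,\dots,x_n}(a_1,\dots,a_n).
\]
\item[(A4)] \emph{Translation.} For all $i$ and $\mu$,
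\[
\frac{\pa}{\pa x_i^\mu}\Y_{x_1,\dots,x_n}(a_1,\dots,a_n)=\Y_{x_1,\dots,x_n}(a_1,\dots,P_\mu a_i,\dots,a_n).
\]
\item[(A5)] \emph{Conformal covariance.} For all $X\in\g$,
\[
X\,\Y_{x_1,\dots,x_n}(a_1,\dots,a_n)=\sum_{i=1}^n\Y_{x_1,\dots,x_n}(a_1,\dots,X(x_i)a_i,\dots,a_n).
\]
\item[(A6)] \emph{Strong cluster decomposition.} Let $n\geq0$ and $m\geq1$. Let $U_{n,m}$ be the set of points $((x_1,\dots,x_n,w),(y_1,\dots,y_m))$ of $\Conf_{n+1}(\R^d)\times\Conf_m(\R^d)$ with $|y_j|<|x_i-w|$ for all $i,j$. Then
\begin{equation}\label{eq_cluster}
\sum_\Delta\bigl\langle u,\Y_{x_1,\dots,x_n,w}\bigl(a_1,\dots,a_n,\pr_\Delta\Y_{y_1,\dots,y_m}(b_1,\dots,b_m)\bigr)\bigr\rangle
\end{equation}
converges absolutely and locally uniformly on $U_{n,m}$ to
\begin{equation}\label{eq_target}
\bigl\langle u,\Y_{x_1,\dots,x_n,w+y_1,\dots,w+y_m}(a_1,\dots,a_n,b_1,\dots,b_m)\bigr\rangle .
\end{equation}
\end{enumerate}
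\end{dfn}

\begin{dfn}\label{def_va}
A \textbf{conformal $d$-vertex algebra} consists of a compact $\g$-module $H$, a vector $\va\in H_0$ with $\g\va=0$, and a linear map $H\otimes H\to H((x,|x|^\R))$, written $a\otimes b\mapsto Y(a,x)b$, with the following properties.
\begin{enumerate}
\item[(V0)] $Y(P_\mu a,x)=\pa_\mu Y(a,x)$, and $[X,Y(a,x)]=Y(X(x)a,x)$ for $X\in\g$.
\item[(V1)] $Y(\va,x)=\mathrm{id}_H$, and $Y(a,x)\va$ lies in $H[[x^1,\dots,x^d]]$ and has constant term $a$.
\item[(V2)] Given $u\in H^\vee$ and $a_1,a_2,a_3\in H$, there is a real analytic function $F(x_1,x_2)$, defined for $x_1,x_2,0$ distinct, to which each of the series
\begin{align*}
&\textstyle\sum_\Delta\langle u,Y(a_1,x_1)\,\pr_\Delta Y(a_2,x_2)a_3\rangle, && |x_1|>|x_2|>0,\\
&\textstyle\sum_\Delta\langle u,Y(a_2,x_2)\,\pr_\Delta Y(a_1,x_1)a_3\rangle, && |x_2|>|x_1|>0,\\
&\textstyle\sum_\Delta\langle u,Y(\pr_\Delta Y(a_1,x_1-x_2)a_2,x_2)a_3\rangle, && |x_2|>|x_1-x_2|>0,
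\end{align*}
converges absolutely and locally uniformly in the indicated region.
\end{enumerate}
\end{dfn}

\subsection{From correlation maps to vertex operators}\label{sec_from}

\begin{thm}[{\cite[Theorem 2.12]{M1}}]\label{thm_from}
If $(H,\Y,\va)$ is a $d$-CC system, then $Y(a,x)b=\sum_\Delta\pr_\Delta\Y_{x,0}(a,b)$ makes $H$ a conformal $d$-vertex algebra.
\end{thm}
\begin{proof}
Fix weights $\Delta_0,\Delta_1,\Delta_2$. Let $W$ be the finite-dimensional span of the functions
\[
f(x)=\langle u,\Y_{x,0}(a,b)\rangle,\qquad u\in H_{\Delta_0}^*,\ a\in H_{\Delta_1},\ b\in H_{\Delta_2}.
\]
Combine (A5) with (A4) and \eqref{eq_shift}. For $X=D$ we get $Ef=\lambda f$ with $\lambda=\Delta_0-\Delta_1-\Delta_2$. For $X=J_{\mu\nu}$ we get that $W$ is stable under the rotation vector fields. Thus $W\subset\cA_\lambda$ by Lemma \ref{lem_sphere}. As $H$ is compact, $Y(a,x)b$ is a spherical Laurent series.

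Now (V0) is (A4) and (A5) at the configuration $(x,0)$, and $Y(\va,x)=\mathrm{id}_H$ follows from (A2) and (A3). If $b=\va$, then $f(x)=\langle u,\Y_x(a)\rangle$ is homogeneous and analytic on all of $\R^d$. So it is a polynomial, and $f(0)=\langle u,a\rangle$. This proves (V1).

For (V2), take $F(x_1,x_2)=\langle u,\Y_{x_1,x_2,0}(a_1,a_2,a_3)\rangle$. By (A2), the three required expansions are (A6) for $n=1$ and $m=2$ at the points
\[
((x_1,0),(x_2,0)),\qquad ((x_2,0),(x_1,0)),\qquad ((0,x_2),(x_1-x_2,0))
\]
of $U_{1,2}$, with $a_1$, $a_2$, $a_3$ respectively as the first argument.
\end{proof}

\section{Construction of generalized free fields}\label{sec_main}

We fix any $\al>0$ and work over $\R$; the complex version follows by extension of scalars. The state space is defined in Section \ref{sec_L} and the contractions in Section \ref{sec_kappa}. The axioms are verified in Section \ref{sec_wick}.

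\subsection{Derivatives of the two-point function}\label{sec_L}

Let $\g$ act on functions by \eqref{eq_action}, and set
\[
\ph(x)=|x|^{-2\al},\qquad L=\R[P_1,\dots,P_d]\,\ph=\bigoplus_{k\geq0}L_k ,
\]
where $L_k$ is spanned by the derivatives of $\ph$ of order $k$. These are homogeneous functions of degree $-2\al-k$, so $D=\al+k$ on $L_k$.

\begin{lem}\label{lem_L}
We have $K_\mu\ph=J_{\mu\nu}\ph=0$, and every smooth function killed by all $K_\mu$ is a multiple of $\ph$. The space $L$ is an irreducible $\g$-module.
\end{lem}
\begin{proof}
Since $\ph$ is radial, $J_{\mu\nu}\ph=0$. From $|x|^2\pa_\mu\ph=-2\al x^\mu\ph$ and $E\ph=-2\al\ph$ we obtain
\[
K_\mu(\ph h)=\ph\cdot(|x|^2\pa_\mu h-2x^\mu Eh)
\]
for every smooth $h$. In particular $K_\mu\ph=0$. Suppose that the right side vanishes for all $\mu$. Multiplying by $x^\mu$ and summing gives $Eh=0$. Then all $\pa_\mu h$ vanish, so $h$ is constant on the connected set $\R^d\setminus\{0\}$.

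By the Poincar\'e--Birkhoff--Witt theorem, $L$ is the submodule generated by $\ph$. The $K_\mu$ lower the weight, so any non-zero submodule of $L$ contains a non-zero vector killed by all of them. It therefore contains $\ph$.
\end{proof}

Thus $L$ is the irreducible quotient of the scalar parabolic Verma module of lowest weight $\al$, denoted by $L(\al)^\dagger$ in \cite{M1}. Put
\[
H=H_{d,\al}=\Sym L ,
\]
with $\g$ acting by derivations and $\va$ the unit. A monomial of weight at most $M$ has at most $M/\al$ factors, each from some $L_k$ with $k\leq M$. Moreover $\mathrm{SO}(d)$ acts on $L_k$ by rotating functions. Hence $H$ is compact, with non-negative weights. In particular the product of $H$ extends to $\Hb$, and $\g$ acts on $\Hb$ by derivations.

\subsection{Construction of contractions}\label{sec_kappa}

For $a=p(P)\ph$ and $b=q(P)\ph$ in $L$, and for $x\neq0$, define
\begin{equation}\label{eq_kappa}
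\kappa_x(a,b)=\bigl(p(\pa)q(-\pa)\ph\bigr)(x)=\bigl(p(\pa)b\bigr)(x)=\bigl(q(\pa)a\bigr)(-x).
\end{equation}
The last equality holds because $\ph$ is even. The last two expressions show that $\kappa_x(a,b)$ is independent of the choice of $q$ and of $p$, respectively. We also read off
\begin{equation}\label{eq_kappa_rules}
\kappa_x(a,b)=\kappa_{-x}(b,a),\qquad
\kappa_x(P_\mu a,b)=\pa_\mu\kappa_x(a,b)=-\kappa_x(a,P_\mu b).
\end{equation}

\begin{lem}\label{lem_ward}
For $X\in\g$, $a,b\in L$ and $x\neq y$,
\[
\kappa_{x-y}(X(x)a,b)+\kappa_{x-y}(a,X(y)b)=0 .
\]
\end{lem}
\begin{proof}
By \eqref{eq_rules}, replacing $X$ by $X(y)$ and $x$ by $x-y$ reduces the claim to $y=0$. Fix $X$ and $b$, and put $W_a(x)=\kappa_x(X(x)a,b)+\kappa_x(a,Xb)$. By \eqref{eq_shift} and Lemma \ref{lem_L}, for each fixed $x$ we have the following equalities in $L$:
\begin{equation}\label{eq_primary}
\begin{aligned}
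P_\mu(x)\ph&=P_\mu\ph, & J_{\mu\nu}(x)\ph&=(x^\nu P_\mu-x^\mu P_\nu)\ph,\\
D(x)\ph&=(x\cdot P+\al)\ph,\quad & K_\mu(x)\ph&=\bigl(2x^\mu(x\cdot P+\al)-|x|^2P_\mu\bigr)\ph .
\end{aligned}
\end{equation}
Replacing $P$ by $\pa$ on the right sides gives exactly the negatives of the operators \eqref{eq_action}. So \eqref{eq_kappa} yields $\kappa_x(X(x)\ph,b)=-(Xb)(x)=-\kappa_x(\ph,Xb)$, that is, $W_\ph=0$. By \eqref{eq_rules} and \eqref{eq_kappa_rules},
\[
\pa_\mu W_a=\kappa_x\bigl(P_\mu X(x)a-[P_\mu,X(x)]a,\,b\bigr)+\kappa_x(P_\mu a,Xb)=W_{P_\mu a}.
\]
Hence $W_a=0$ for every $a\in L$.
\end{proof}

A series of functions $\sum_k f_k$ is \emph{normally convergent} if $\sum_k\sup_C|f_k|<\infty$ for every compact subset $C$ of its domain. This implies absolute and locally uniform convergence. It is preserved when finitely many series are multiplied out and when terms are regrouped.

\begin{lem}\label{lem_taylor}
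For $a,b\in L$, the following series converges normally on $\{|y|<|x|\}$:
\[
\sum_{k\geq0}\kappa_x\Bigl(a,\frac{(y\cdot P)^k}{k!}\,b\Bigr)=\kappa_{x-y}(a,b).
\]
\end{lem}
\begin{proof}
The function $f(x)=\kappa_x(a,b)$ is a combination of derivatives of $\ph$, so $f(x)=p(x)|x|^{-2\beta}$ for a polynomial $p$ and some $\beta>0$. By \eqref{eq_kappa_rules}, the $k$-th term of the series is the $k$-th Taylor coefficient of $t\mapsto f(x-ty)$ at $t=0$. Let $\theta$ be the angle between $x$ and $y$, and put $\zeta=e^{i\theta}|y|/|x|$, with $\zeta=0$ if $y=0$. The classical factorization $|x-ty|^2=|x|^2(1-\zeta t)(1-\bar\zeta t)$, which is also used in \cite{M1}, gives
\[
f(x-ty)=p(x-ty)\,|x|^{-2\beta}\,(1-\zeta t)^{-\beta}(1-\bar\zeta t)^{-\beta}\qquad(-1\leq t\leq1).
\]
On a compact set we have $|\zeta|\leq\rho<1$, and $p(x-ty)|x|^{-2\beta}$ is a polynomial in $t$ with bounded coefficients. The binomial series of the last two factors are majorized term by term by that of $(1-\rho t)^{-\beta}$, which converges at $t=1$. Multiply out and set $t=1$.
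\end{proof}

\subsection{Construction of the correlation maps}\label{sec_wick}

Consider monomials $a_i=\prod_{s\in S_i}v_s$, where $v_s\in L$ and $S_1,\dots,S_n$ are disjoint finite index sets. Write $x_s=x_i$ for $s\in S_i$. A \textbf{pairing} of $(S_1,\dots,S_n)$ is a set $\pi$ of disjoint pairs $\{r,s\}$, each with its two members in different sets $S_i$. Any number of indices may remain unpaired. Define
\begin{equation}\label{eq_wick}
\Y_{x_1,\dots,x_n}(a_1,\dots,a_n)=\sum_\pi\ \prod_{\{r,s\}\in\pi}\kappa_{x_r-x_s}(v_r,v_s)\prod_{s\text{ unpaired}}e^{x_s\cdot P}v_s\ \in\Hb .
\end{equation}
By \eqref{eq_kappa_rules}, the order within a pair does not matter. The sum is linear in each $v_s$ and symmetric within each $S_i$, so it defines a linear map $H^{\otimes n}\to\Hb$.

\begin{lem}\label{lem_easy}
The maps \eqref{eq_wick} satisfy \textup{(A1)--(A5)}.
\end{lem}
\begin{proof}
The contractions are analytic, and any $u\in H^\vee$ sends the last product in \eqref{eq_wick} to a polynomial. This gives (A1). Properties (A2) and (A3) are visible from the formula, since $\va$ is the empty monomial. Differentiating any factor with respect to the position of $v_s$ replaces $v_s$ by $P_\mu v_s$, by \eqref{eq_kappa_rules}. So (A4) is the Leibniz rule.

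The right side of (A5) is obtained from \eqref{eq_wick} by replacing one $v_s$ by $X(x_s)v_s$ and summing over $s$. Fix $\pi$. The contributions of the two members of a pair cancel by Lemma \ref{lem_ward}. For unpaired $s$ we have $e^{x_s\cdot P}X(x_s)v_s=Xe^{x_s\cdot P}v_s$. As $X$ is a derivation, these remaining contributions add up to $X$ applied to the term of $\pi$.
\end{proof}

\begin{lem}\label{lem_cluster}
The maps \eqref{eq_wick} satisfy \textup{(A6)}, with normal convergence.
\end{lem}
\begin{proof}
We may assume that $a_i=\prod_{s\in S_i}v_s$ and $b_j=\prod_{s\in T_j}v_s$, with all $v_s$ homogeneous. For $s\in T_j$ put $y_s=y_j$ and $v_s^{(k)}=(y_s\cdot P)^kv_s/k!$. Then \eqref{eq_wick} reads
\[
\Y_{y_1,\dots,y_m}(b_1,\dots,b_m)=\sum_\sigma c_\sigma\sum_{\mathbf k\in\Z_{\geq0}^{R_\sigma}}\ \prod_{s\in R_\sigma}v_s^{(k_s)} .
\]
Here $\sigma$ is a pairing of $(T_1,\dots,T_m)$, the function $c_\sigma$ is the product of its contractions, and $R_\sigma$ is its set of unpaired indices. The last monomial is homogeneous of weight $\Delta(\sigma,\mathbf k)=\sum_{s\in R_\sigma}(\wt v_s+k_s)$.

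Insert this monomial at $w$ and apply \eqref{eq_wick} again. We get
\[
c_\sigma\Bigl\langle u,\Y_{x_1,\dots,x_n,w}\Bigl(a_1,\dots,a_n,\prod_{s\in R_\sigma}v_s^{(k_s)}\Bigr)\Bigr\rangle=\sum_\tau A_{\sigma,\tau,\mathbf k},
\]
with one term for each pairing $\tau$ of $(S_1,\dots,S_n,R_\sigma)$. The series \eqref{eq_cluster} is $\sum_{\sigma,\tau,\mathbf k}A_{\sigma,\tau,\mathbf k}$, grouped by the value of $\Delta(\sigma,\mathbf k)$. It suffices to show that the ungrouped series converges normally to \eqref{eq_target}.

Fix one of the finitely many $(\sigma,\tau)$. Since $\tau$ never pairs two elements of $R_\sigma$, each $k_s$ occurs in a factor of its own, and these factors can be summed separately.
\begin{itemize}
\item If $\tau$ pairs $s\in R_\sigma$ with $r$, then $r$ lies in some $S_i$, so $|y_s|<|x_r-w|$. Lemma \ref{lem_taylor} gives
\[
\sum_{k_s}\kappa_{x_r-w}(v_r,v_s^{(k_s)})=\kappa_{x_r-(w+y_s)}(v_r,v_s),
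\]
with normal convergence on $U_{n,m}$.
\item If $\tau$ leaves $s\in R_\sigma$ unpaired, then
\[
\sum_{k_s}e^{w\cdot P}v_s^{(k_s)}=e^{(w+y_s)\cdot P}v_s .
\]
If $u$ vanishes in weights above $M$, only $k_s\leq M$ can contribute, because all weights are non-negative.
\end{itemize}
The other factors are continuous and do not depend on $\mathbf k$. Hence $\sum_{\mathbf k}A_{\sigma,\tau,\mathbf k}$ converges normally. Since $c_\sigma$ is unchanged when all $y_j$ are shifted by $w$, the sum is the term of the pairing $\sigma\cup\tau$ in \eqref{eq_target}.

Finally, every pairing of $(S_1,\dots,S_n,T_1,\dots,T_m)$ equals $\sigma\cup\tau$ for exactly one $(\sigma,\tau)$: namely, $\sigma$ consists of its pairs contained in $T_1\cup\dots\cup T_m$. Summing over $(\sigma,\tau)$ therefore gives \eqref{eq_target}.
\end{proof}

Lemmas \ref{lem_easy} and \ref{lem_cluster}, together with Theorem \ref{thm_from}, prove the main theorem.

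\begin{thm}\label{thm_main}
For every $d\geq2$ and every $\al>0$, the maps \eqref{eq_wick} make $(H_{d,\al},\Y,\va)$ a $d$-CC system. The associated vertex operators make $H_{d,\al}$ a conformal $d$-vertex algebra.
\end{thm}

\appendix

\section{Comparison with normal ordered products}

Here we check that, for the values of $\al$ allowed in \cite{M1}, Theorem \ref{thm_main} concerns the same maps as \cite[Theorem 3.26]{M1}. We first recall how they are defined there.

The highest weight module $L(\al)$ is identified, through the invariant pairing, with the restricted dual $L^\vee$ carrying the contragredient action. It is generated by the vector $\xi_0\in L_0^*$ with $\langle\xi_0,\ph\rangle=1$. An element $f\in L$ acts on $H$ by multiplication, written $\chi(f)$. An element $\xi\in L^\vee$ acts by the derivation $\chi(\xi)$ that sends $b\in L$ to $\langle\xi,b\rangle$. Let $\Psi^\dagger$ and $\Psi$ be the $\g$-homomorphisms from $L$ and $L^\vee$ to functions with $\Psi^\dagger(\ph)=|x|^{-2\al}$ and $\Psi(\xi_0)=1$. For dual homogeneous bases $(f_i)$ and $(\xi_i)$, set
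\[
\phi^+(x)=\sum_i\Psi^\dagger(f_i)(x)\,\chi(\xi_i),\qquad
\phi^-(x)=\sum_i\Psi(\xi_i)(x)\,\chi(f_i),
\]
and $F_x^\pm(p(P)\ph)=p(\pa)\phi^\pm(x)$.

The vertex operator of $\prod_sv_s$ in \cite{M1} is the normal ordered product of the fields $F_x^+(v_s)+F_x^-(v_s)$, in which all $F^+$ stand on the right. The correlation maps are defined by Wick's formula for a product of such operators applied to $\va$. In that formula each commutator $[F_x^+(a),F_y^-(b)]$ is replaced by the analytic continuation of its sum.

\begin{prop}
For $a\in L$, the operator $F_x^+(a)$ is the derivation that sends $b\in L$ to $\kappa_x(a,b)$, and $F_x^-(a)$ is multiplication by $e^{x\cdot P}a$. The correlation maps and vertex operators just described are those of Theorem \ref{thm_main}.
\end{prop}
\begin{proof}
In our model $\Psi^\dagger$ is the identity, so $\phi^+(x)b=b(x)$ for $b\in L$. Next, the map $\xi\mapsto\langle\xi,e^{x\cdot P}\ph\rangle$ sends $\xi_0$ to $1$, and it sends $X\xi$ to $-\langle\xi,e^{x\cdot P}X(x)\ph\rangle$. By \eqref{eq_primary} it is a $\g$-homomorphism, so it equals $\Psi$. Hence $\phi^-(x)$ is multiplication by $e^{x\cdot P}\ph$. Applying $p(\pa)$ proves the first statement.

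It follows that $[F_x^+(a),F_y^-(b)]$ is the series of Lemma \ref{lem_taylor}, with sum $\kappa_{x-y}(a,b)$. A normal ordered product applied to $\va$ is the product of the corresponding vectors $e^{x_s\cdot P}v_s$. So Wick's formula is \eqref{eq_wick}. Finally, when the vertex operator of $\prod_sv_s$ is applied to a monomial, each $v_s$ either contracts one factor of that monomial or contributes $e^{x\cdot P}v_s$. This is \eqref{eq_wick} at the configuration $(x,0)$.
\end{proof}

\section{Positivity of the invariant form}

The unitarity range is obtained in \cite{M1} from the determinant formula. The bound is classical (see \cite{Mi}), and here we recover it by the Casimir induction familiar from the theory of unitary highest weight modules \cite{Pa,EHW}.

As an irreducible lowest weight module, $L$ carries its Shapovalov form. This is the unique symmetric bilinear form with $(\ph,\ph)=1$ for which $K_\mu$ is adjoint to $P_\mu$, $D$ is symmetric and $J_{\mu\nu}$ is skew-symmetric. The invariant form on $H_{d,\al}$ is the induced Fock form: distinct symmetric powers are orthogonal, and $(a_1\cdots a_r,b_1\cdots b_r)$ is the permanent of the matrix $((a_i,b_j))$. It is positive-definite exactly when the form on $L$ is.

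\begin{prop}
Let $\al>0$. The invariant form on $H_{d,\al}$ is positive-definite if and only if $\al\geq\frac{d-2}{2}$.
\end{prop}
\begin{proof}
The spaces $L_k$ are mutually orthogonal. Put $Q=\sum_\mu P_\mu K_\mu$. By \eqref{eq_action} and \eqref{eq_polar},
\[
Q=-|x|^2\sum_\mu\pa_\mu^2-2E+2(E+d)(E+\al)=\Omega+(E+d)(E+2\al).
\]
Thus $Q=\Omega+k(2\al+k-d)$ on $L_k$, and $Q$ is diagonalizable there by Lemma \ref{lem_sphere}. Since $Q$ is symmetric for the form, its eigenspaces are orthogonal.

The form is positive-definite on $L_0$, and also on $L_1$ because $(P_\mu\ph,P_\nu\ph)=2\al\delta_{\mu\nu}$. Let $k\geq2$ and suppose that it is positive-definite on $L_{k-1}$. If $0\neq v\in L_k$ and $Qv=\lambda v$, then some $K_\mu v$ is non-zero by Lemma \ref{lem_L}. Therefore
\begin{equation}\label{eq_sign}
\lambda\,(v,v)=\sum_\mu(K_\mu v,K_\mu v)>0 .
\end{equation}
If $2\al\geq d-2$, then $\lambda\geq0$ by Lemma \ref{lem_sphere}. So $(v,v)>0$, and positivity follows by induction on $k$. If $2\al<d-2$, take
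\[
v=\sum_\mu P_\mu^2\ph=2\al(2\al+2-d)|x|^{-2\al-2}\in L_2 .
\]
This vector is non-zero and radial, so $\lambda=2(2\al+2-d)<0$. Then \eqref{eq_sign} gives $(v,v)<0$.
\end{proof}

\end{document}
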